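# From simplicial Chern-Simons theory to the Reshetikhin-Turaev invariants of all closed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous realization of the gauge-fixed Chern-Simons path integral for every closed oriented 3-manifold $M$, every simple simply-connected compact group $G$, and every colored framed link $L$ in $M$. It is a sequence of finite complex measures on finite-dimensional spaces of lattice fields. The measures are built from the Chern-Simons action and classical Lie theory, and they do not depend on $L$. We prove that the $n$-th Wilson loop observable equals the Reshetikhin-Turaev invariant of $(M,L)$, up to the usual framing phase and an error $O(1/n)$. On $S^2\times S^1$ the gauge is a complex deformation of the torus gauge of Blau and Thompson, and we obtain Turaev's shadow invariant for links with arbitrary double points.

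## 1 Introduction

Witten [Wi] described link invariants by the Chern-Simons path integral. Reshetikhin and Turaev [RT] constructed the corresponding invariants $RT(M,L)$ from quantum groups. It is an old problem to define the path integral, or a gauge-fixed version of it, and to prove that it equals $RT(M,L)$.

Hahn [Ha1, Ha2] approached this problem on $\Sigma\times S^1$ by discretizing the torus gauge of [BT]. He obtained Turaev's shadow invariant $|L|$ for links whose projections to $\Sigma$ are null-homotopic and have no double points. Torus knots in $S^2\times S^1$ were added in [Ha3]. The central question left open in [Ha2, Sec. 8] is whether double points produce the quantum 6j-symbols in $|L|$. The review [Ha4] names general links in $\Sigma\times S^1$ as the short term goal of the program, and Seifert manifolds as the medium term goal.

Other rigorous work treats Abelian groups [Ad, Ga] or perturbation theory in $\mathbb R^3$ [CFG], or takes the quantum group as input [AGS, BR]. The axial gauge functional on $\mathbb R^3$ was constructed in [AS], but the naive crossing operator of that gauge violates the Yang-Baxter equation [MS].

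In the present paper we treat all $G$, all links, and all closed oriented $M$ (Theorem 3.1). We change the approach of [Ha2] in two ways.

1. We tilt the gauge direction $\partial_t$ to $\partial_t-\mathrm i\epsilon\partial_x$. The action stays quadratic in the non-Abelian fields, and double points are no longer singular. The limit turns out not to depend on $\epsilon$.
2. We cut out finitely many solid tori and use the torus gauge on each of them separately. This makes every 3-manifold accessible.

Several ideas are borrowed. Fröhlich and King [FK] found that a holomorphic gauge on $\mathbb R^3$ leads, through formal Gaussian integrals, to the Knizhnik-Zamolodchikov (KZ) equation. The description of a solid torus by a coadjoint orbit comes from [EMSS]; see also [Wi, Br] for surgery in the path integral. The trigonometric KZ equation and its relation to 6j-symbols are standard [TK, EFK]. Our contribution is the tilted torus gauge, its lattice measure, and the convergence theorem. The identification of the limit uses the Drinfeld-Kohno theorem and the surgery definition of $RT(M,L)$.

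The paper is organized as follows. Sec. 2 fixes the topological setting and derives a heuristic formula. Sec. 3 defines its rigorous version and states the main result. Sec. 4 contains two lemmas on Gaussian integrals, and Sec. 5 the proof. In Sec. 6 we compute the contribution of one double point, and Sec. 7 discusses the results. Appendix A lists the Lie theoretic notation. Appendix B states the results that we quote.

## 2 The basic heuristic formula

Secs. 2.2–2.4 only motivate the definitions of Sec. 3. No proof depends on them.

### 2.1 Basic spaces

We fix a simple simply-connected compact Lie group $G$, an integer $k\ge c_{\mathfrak g}$, and a number $\epsilon>0$.

Let $\Sigma$ be a closed oriented surface of genus $g$. Let $\Sigma_0\subset\Sigma$ be a compact subsurface whose complement is an open disc $D$ with center $\sigma_\infty$. On $D\setminus\{\sigma_\infty\}$ we use coordinates $(x,y)\in(0,1)\times\mathbb R/\mathbb Z$, with $x\to0$ at $\partial\Sigma_0$ and $x\to1$ at $\sigma_\infty$. The coordinate on $S^1=\mathbb R/\mathbb Z$ is $t$. We orient $\Sigma\times S^1$ by $dx\wedge dt\wedge dy$ and set
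$$u=x/\epsilon+\mathrm it,\qquad z=e^{2\pi u}.$$
View $S^3$ as the union of $\mathbb C\times\mathbb R/\mathbb Z\ni(z,y)$ and a braid axis. After a radial rescaling, $D\times S^1$ becomes the exterior of the unknot $O=\{z=0\}$, and the axis is the fiber over $\sigma_\infty$. We give $O$ the zero framing.

**Definition 2.1.** A link in $D\times S^1$ is *braided* if it consists of smooth strands $y\mapsto(x_i(y),y,t_i(y))$, with $y\in[0,1]$ and $1\le i\le m$, such that:

- the end of strand $i$ is the start of strand $\varpi(i)$, for a permutation $\varpi$;
- if $i\neq j$ and $x_i(y)=x_j(y)$, then $0<y<1$ and $\dot x_i(y)\ne\dot x_j(y)$.

It is oriented by increasing $y$ and carries the horizontal framing $\partial_x$.

Fix a braided link $K=K_1\cup\dots\cup K_N$, possibly empty. Let $M$ be the result of surgery on $\Sigma\times S^1$ along $K$. We call a link $L\subset M$ *admissible* if $K\cup L$ is braided.

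**Lemma 2.2.** (i) Every oriented framed link in $(D\times S^1)\setminus K$ is isotopic to an admissible one. For $g=0$ this holds for every oriented framed link in $M$.

(ii) Every closed connected oriented 3-manifold arises as such an $M$, with $g=0$.

*Proof.* (i) The link $O\cup K$ is a closed braid in $S^3$. Alexander's procedure [Bi, proof of Thm. 2.1] only moves arcs that fail to run positively around the axis. So it braids $L$ in the complement of $O\cup K$ and leaves $O\cup K$ fixed.

Now push a short arc of a component of $L$ towards the axis and perform a Markov stabilization. This changes the blackboard framing by $+1$ or $-1$, as we choose. The framing $\partial_x$ differs from the blackboard framing by the linking number with $O$, which does not change. Hence every framing is attained. A small perturbation gives the transversality condition.

For $g=0$, any link can first be moved off the surgery tori and off the solid torus $\Sigma_0\times S^1$.

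(ii) By [Li], the manifold is surgery on a framed link in $S^3$. Adding a distant Hopf link, one of whose components is the zero-framed unknot $O$, does not change the manifold. Surgery on $O$ alone gives $S^2\times S^1$. Apply (i) to the other components. ∎

### 2.2 The heuristic Wilson loop observables

We write connections as $d-A$. For a link whose components $l_1,l_2,\dots$ are colored by representations, Witten's expression is
$$\mathrm{WLO}(L)=\int\prod_\nu\operatorname{Tr}\operatorname{Hol}_{l_\nu}(A)\;e^{\mathrm iS_{CS}(A)}DA,\qquad S_{CS}(A)=\frac k{4\pi}\int_M(A\wedge dA)-\tfrac13(A\wedge[A\wedge A]).$$
As in [Ha2], $k$ is the shifted level.

### 2.3 The tilted torus gauge

Let $K=\emptyset$. Write $A=A_c+B\,dt+\check A$. Here $A_c$ and $B$ are a $\mathfrak t$-valued 1-form and function on $\Sigma$, and $\check A$ is orthogonal to all $t$-independent $\mathfrak t$-valued forms. The torus gauge is $\check A(\partial_t)=0$. Over $D$ we impose instead the complex condition $\check A(\partial_t-\mathrm i\epsilon\partial_x)=0$, that is,
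$$\check A=\phi\,du+\psi\,dy .$$
Since $\check A$ has only two components, the term cubic in $\check A$ vanishes. An integration by parts gives
$$\mathrm iS_{CS}=2\pi\mathrm ik\int\langle B,dA_c\rangle-\frac k{2\pi}\int\Big(\psi,\big(D_x+\tfrac{\mathrm i}\epsilon D_t\big)\phi\Big)\,dx\,dy\,dt .\tag{2.1}$$
Here $D_x$ and $D_t$ are the covariant derivatives of $A_c+B\,dt$, and the first integral uses the orientation $dx\wedge dy$.

The remaining steps follow [BT, Ha2]. The sum over $T$-bundles forces $kB\in\Lambda$. The integral over $A_c$ makes $B$ constant on $\Sigma_0$, and the affine Weyl group moves this constant into the alcove $P$. Elsewhere $B$ may leave $P$.

Finally, the Faddeev-Popov and Gaussian determinants combine to $\exp\frac1{2\pi}\int\log\delta(B)\,R$, where $R$ is the curvature form of an auxiliary metric. We take the metric flat on the annulus $D\setminus\{\sigma_\infty\}$. Then this factor is $\delta(B(\Sigma_0))^{1-2g}\,\delta(B(\sigma_\infty))$.

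### 2.4 General 3-manifolds

Each $K_a$ is replaced in $M$ by a solid torus, which is again of the form disc $\times\,S^1$. We use the torus gauge on it. Its interior contributes a constant $B_a\in P$ and the factor $\delta(B_a)$.

On its boundary, the inner and outer gauges differ by a gauge transformation. For a thin tube this is a loop $\kappa:K_a\to G$, which must be integrated over as well. It adds the coadjoint orbit action
$$2\pi k\oint_{K_a}\langle B_a,\kappa^{-1}(A-d)\kappa\rangle\tag{2.2}$$
to $S_{CS}$, and it forces $kB_a\in\Lambda$, cf. [EMSS]. As usual, the orbit through $kB_a$ corresponds to the highest weight $kB_a-\rho$.

## 3 Simplicial realization of $\mathrm{WLO}(L)$

### 3.1 The basic spaces

Let $n$ be a large integer. We use the following cell decomposition of the sphere $\Sigma/\Sigma_0$.

The vertex $(p,r)$, for $0\le p\le n$ and $r\in\mathbb Z_n$, lies at $(x,y)=(p/n,r/n)$. All vertices with $p=0$ are identified, and so are all those with $p=n$. The others are *inner* vertices.

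The horizontal edge $\mathsf h_{p,r}$ runs from $(p,r)$ to $(p+1,r)$. For $0<p<n$, the vertical edge $\mathsf v_{p,r}$ runs from $(p,r)$ to $(p,r+1)$. The face $f_{p,r}$ has lower left corner $(p,r)$ and is oriented counterclockwise.

The Abelian fields are:

- a map $U$ from edges to $T$, which replaces $A_c$;
- a map $B$ from faces to $\frac1k\Lambda$, with $B(f_{0,0})\in P$ and $|B|\le n$.

For an edge $e$, let $\bar B(e)$ be the mean of $B$ over the two adjacent faces.

A *mode* is a pair $\iota=(\mathsf e,\ell)$ with $\mathsf e\in\mathcal E$ and $\ell\in\mathbb Z$, $|\ell|\le n$. We exclude the pairs with $\alpha(\mathsf e)=0$ and $\ell=0$. Put
$$\mathsf e_\iota(t)=e^{-2\pi\mathrm i\ell t}\,\mathsf e,\qquad\bar\iota=(\mathsf e^*,-\ell).$$
Call $\iota$ *positive* if $\ell>0$, or if $\ell=0$ and $\alpha(\mathsf e)>0$. Otherwise it is *negative*. At each inner vertex we have the fields
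$$\phi(p,r;t)=\sum_\iota\phi_\iota(p,r)\,\mathsf e_\iota(t),\qquad\psi(p,r;t)=\sum_\iota\psi_\iota(p,r)\,\mathsf e_{\bar\iota}(t),$$
with complex coefficients. The cutoff $|\ell|\le n$ amounts to replacing $S^1$ by $\mathbb Z_{2n+1}$.

### 3.2 Discrete analogue of the operator $D_x+\frac{\mathrm i}\epsilon D_t$

On the mode $\iota=(\mathsf e,\ell)$, with $\alpha=\alpha(\mathsf e)$, this operator is $D_x+\frac{2\pi}\epsilon(\ell+\langle\alpha,B\rangle)$. Fix a row $r$ and set
$$W_\iota(p)=U(\mathsf h_{p,r})^\alpha\exp\Big(-\frac{2\pi}{n\epsilon}\big(\ell+\langle\alpha,\bar B(\mathsf h_{p,r})\rangle\big)\Big).$$
With the convention $\phi_\iota(0)=\phi_\iota(n)=0$, define
$$(\mathcal D_\iota\phi_\iota)(p)=\begin{cases}\phi_\iota(p)-W_\iota(p-1)\,\phi_\iota(p-1),&\iota\text{ positive},\\ W_\iota(p)^{-1}\phi_\iota(p+1)-\phi_\iota(p),&\iota\text{ negative}.\end{cases}$$
Then $n\mathcal D_\iota$ is a one-sided difference approximation of the continuum operator. The matrix $\mathcal D_\iota$ is triangular with determinant $\pm1$, for all $B$ and $U$.

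### 3.3 Definition of the action and of the Gaussian measure

The two terms of (2.1) become
$$e^{\mathrm iS_{ab}}=\prod_fU(\partial f)^{kB(f)},\qquad e^{\mathrm i\check S}=\exp\Big(-\frac k{2\pi n}\sum_{\iota,p,r}\psi_\iota(p,r)\,(\mathcal D_\iota\phi_\iota)(p,r)\Big).$$
We integrate $e^{\mathrm i\check S}$ over its steepest descent cycle $\psi_\iota=\overline{\mathcal D_\iota\phi_\iota}$. There it is a positive Gaussian density in $\phi$, and its total mass does not depend on $(B,U)$. Let $\mathbb P_{B,U}$ be the resulting probability measure and $\mathbb E_{B,U}$ its expectation.

### 3.4 Definition of the holonomy

Consider strand $i$ of a braided link and $0\le r<n$. Put $p_i(r)=\lfloor nx_i(r/n)\rfloor$. Let $\Delta t_{i,r}$ and $\Delta u_{i,r}$ be the increments of $t$ and $u$ along the strand over $[r/n,(r+1)/n]$. Set
$$X_{i,r}=\tfrac1n\,\psi\big(p_i(r),r;t_i(r/n)\big)+\Delta u_{i,r}\,\phi\big(p_i(r),r;t_i(r/n)\big).$$
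Let $c$ be the horizontal path from $(p_i(r),r)$ to $(p_i(r+1),r)$, and let $\mathsf v=\mathsf v_{p_i(r+1),r}$. The *step* of the strand is
$$h_{i,r}=\exp\big(\Delta t_{i,r}\,\bar B(\mathsf v)\big)\,U(\mathsf v)\,U(c)\,\exp(X_{i,r})\in G_{\mathbb C}.\tag{3.1}$$
For a component $l$, let $\operatorname{Hol}^{disc}_l$ be the product of its steps, with later steps on the left.

### 3.5 The gluing fields and the determinant

For each $a\le N$ we have a field $B_a\in P\cap\frac1k\Lambda$. We put $\lambda_a=kB_a-\rho$.

Number the steps of $K_a$ cyclically as $h_1,h_2,\dots$, and attach a variable $\kappa_s\in G$ to each. Let $v_a\in V_{\lambda_a}$ be a highest weight vector of norm one for an invariant Hermitian product. The usual lattice form of (2.2), including the volume of the orbit, is
$$e^{\mathrm iS_a}=\prod_s\dim V_{\lambda_a}\,\langle\kappa_{s+1}v_a\,|\,h_s\,\kappa_sv_a\rangle .$$
Finally we set
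$$\operatorname{Det}=\delta(B(f_{0,0}))^{1-2g}\,\delta(B(f_{n-1,0}))\prod_a\delta(B_a).$$

### 3.6 Definition of $\mathrm{WLO}_n(L)$

We use counting measure for $B$ and the $B_a$, and normalized Haar measure for $U$ and $\kappa$. Define
$$d\mathfrak m_n=\operatorname{Det}\cdot e^{\mathrm iS_{ab}}\prod_ae^{\mathrm iS_a}\;d\mathbb P_{B,U}\,dU\,d\kappa .$$
For an admissible colored link $L$, set
$$\mathrm{WLO}_n(L)=\int\prod_\nu\operatorname{Tr}\operatorname{Hol}^{disc}_{l_\nu}\;d\mathfrak m_n .$$
The sums are finite, the groups are compact, and the integrand grows at most exponentially in $\phi$. Hence $\mathfrak m_n$ is a finite complex measure, and the integral converges absolutely. The measure does not depend on $L$, and no quantum group enters its definition.

### 3.7 The main result

Let $s(K)$ be the signature of the linking matrix of $O\cup K$ in $S^3$. Let $\zeta=\exp\big(\pi\mathrm i\,(k-c_{\mathfrak g})\dim G/(4k)\big)$.

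**Theorem 3.1.** Let $G$ be a simple simply-connected compact Lie group, let $k\ge c_{\mathfrak g}$, and let $\epsilon>0$. Let $L\subset M$ be an admissible link whose colors have highest weights in $\Lambda^k_+$. Then
$$\mathrm{WLO}_n(L)=\zeta^{s(K)}\,RT(M,L)+O(1/n)\qquad(n\to\infty).$$

By Lemma 2.2, this covers every colored framed link in every closed connected oriented 3-manifold. The choice of $K$ is a choice of gauge. It affects the limit only through the factor $\zeta^{s(K)}$, which is the framing anomaly.

For $K=\emptyset$ we have $s(K)=0$, and (B2) of Appendix B gives the following.

**Corollary 3.2.** Let $M=\Sigma\times S^1$ and $K=\emptyset$. For every braided link $L$ with colors in $\Lambda^k_+$,
$$\lim_{n\to\infty}\frac{\mathrm{WLO}_n(L)}{\mathrm{WLO}_n(\emptyset)}=\frac{|L|}{|\emptyset|}.$$

Up to isotopy, this includes all links in $S^2\times S^1$. In any genus it includes all links lying over a disc, and in particular those of the main theorem of [Ha2].

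**Remark 3.3.** In positive genus, the torus gauge formula cannot hold for all links without extra fields. Let $g=1$, $G=SU(2)$ and $k\ge4$. Let $L$ be a non-separating simple curve in $\Sigma\times\{0\}$ with the adjoint color. A single-valued $B$ cannot jump across this curve alone. So only the zero weight contributes, and the heuristic formula gives the normalized value $1$. But $|L|/|\emptyset|=(k-3)/(k-1)$. Theorem 3.1 covers such links through a presentation of $\Sigma\times S^1$ with $g=0$ and $K\neq\emptyset$.

## 4 Two lemmas on Gaussian integrals

Under $\mathbb P_{B,U}$, the variables $(\mathcal D_\iota\phi_\iota)(p,r)$ are independent circular complex Gaussians of variance $2\pi n/k$. Hence different rows are independent. Within one row, $\mathbb E\,\phi\phi=\mathbb E\,\psi\psi=0$, and
$$\mathbb E\,\phi_\iota(p)\psi_{\iota'}(p')=\frac{2\pi n}k\,\delta_{\iota\iota'}\,G_\iota(p,p'),\qquad G_\iota=\mathcal D_\iota^{-1}.$$
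Solving the triangular systems, and using $W_{\bar\iota}=W_\iota^{-1}$, we find for positive $\iota$
$$G_\iota(p,p')=1_{p\ge p'}\prod_{p'\le q<p}W_\iota(q),\qquad G_{\bar\iota}(p',p)=-G_\iota(p,p').\tag{4.1}$$

**Lemma 4.1.** In a fixed row, and with the index $r$ suppressed,
$$\mathbb E\,[X_i\otimes X_j]=\frac{2\pi}k(\Delta u_i-\Delta u_j)\sum_\iota G_\iota(p_i,p_j)\,\mathsf e_\iota(t_i)\otimes\mathsf e_{\bar\iota}(t_j).$$
In particular $\mathbb E\,[X_i\otimes X_i]=0$.

*Proof.* Pairing $\phi$ in $X_i$ with $\psi$ in $X_j$ gives the term with $\Delta u_i$. In the opposite pairing, replace $\iota$ by $\bar\iota$ and use the second identity in (4.1). ∎

**Lemma 4.2.** Let $Y=\sum_ay_aT_a$, where the $T_a$ are matrices and the $y_a$ are centered, jointly Gaussian, complex random variables. Suppose that $\sum_{a,b}|\mathbb E\,y_ay_b|\,\|T_a\|\,\|T_b\|\le\eta\le1$. Then
$$\|\mathbb E\,e^Y-1-\tfrac12\mathbb E\,Y^2\|\le\eta^2 .$$

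*Proof.* Since $\mathbb E\,e^{\|Y\|}<\infty$, we may integrate the exponential series term by term. By Wick's formula the odd moments vanish, and $\|\mathbb E\,Y^{2j}\|\le(2j-1)!!\,\eta^j$. So the error is at most $e^{\eta/2}-1-\eta/2\le\eta^2$. ∎

Only the bilinear covariances enter Lemma 4.2. We will need no bound on $\mathbb E|y_a|^2$.

## 5 Proof of Theorem 3.1

**Convention.** The constants in $O(\cdot)$ may depend on $G,k,\epsilon,g,K,L$, but not on $n$ or on the row $r$.

### 5.1 Step 1: Integrating over the gluing fields

By Schur's lemma, $\dim V_{\lambda_a}\int_G|\kappa v_a\rangle\langle\kappa v_a|\,d\kappa$ is the identity. Hence the integral of $e^{\mathrm iS_a}$ over $\kappa$ is the trace of $\operatorname{Hol}^{disc}_{K_a}$ in $V_{\lambda_a}$. Since $\delta(B_a)=S_{0\lambda_a}$, we get
$$\mathrm{WLO}_n(L)=\sum_{\lambda_1,\dots,\lambda_N\in\Lambda^k_+}\Big(\prod_aS_{0\lambda_a}\Big)Z_n(\mathcal L).\tag{5.1}$$
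Here $\mathcal L$ is the link $K\cup L$, with $K_a$ colored by $V_{\lambda_a}$. The symbol $Z_n$ denotes the integral of Sec. 3.6 for the empty surgery link.

Let $V_1,\dots,V_m$ be the colors of the strands of $\mathcal L$, and let $V=V_1\otimes\dots\otimes V_m$. For a tuple of weights $\boldsymbol\beta=(\beta_i)$, put $V_{\boldsymbol\beta}=\bigotimes_iV_i[\beta_i]$. Let $\Pi$ be the operator that moves the $i$-th factor to position $\varpi(i)$. The product of the traces of the holonomies is
$$\operatorname{Tr}_V(\Pi\,\mathbf h_{n-1}\cdots\mathbf h_0),\qquad\mathbf h_r=\textstyle\bigotimes_ih_{i,r}.$$

### 5.2 Step 2: Integrating over the Abelian fields

Insert after each $\mathbf h_r$ the decomposition $V=\bigoplus V_{\boldsymbol\beta^r}$, and consider one term of the resulting sum.

*Vertical edges.* The measure $\mathbb P_{B,U}$ does not depend on $U(\mathsf v_{p,r})$. This variable occurs only through a character, coming from $e^{\mathrm iS_{ab}}$ and from (3.1). Integrating over it imposes
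$$kB(f_{p,r})-kB(f_{p-1,r})=\sum_{i:\;p_i(r+1)=p}\beta_i^r .\tag{5.2}$$

*Horizontal edges.* The rows are independent, so we may treat one row $r$ at a time. Write $\boldsymbol\beta$ and $p_i$ for the incoming weights and positions. Write $\boldsymbol\beta'$ and $p_i'$ for the outgoing ones.

Substitute $U(\mathsf h_{p,r})=\gamma_{p+1}\gamma_p^{-1}$ with $\gamma_0=1$. Then $\gamma_1,\dots,\gamma_n\in T$ are independent and Haar distributed. The operator $\mathcal D_\iota$ is obtained from the one for $U=1$ by conjugation with $\gamma^\alpha$. So the law of $(\phi,\psi)$ is the image under $\operatorname{Ad}\gamma$ of the law for $U=1$. Consequently
$$\mathbb E_{B,U}\bigotimes_iU(c_i)e^{X_i}=\Big(\bigotimes_i\gamma_{p_i'}\Big)\,\mathbb E_{B,1}\Big[\bigotimes_ie^{X_i}\Big]\,\Big(\bigotimes_i\gamma_{p_i}^{-1}\Big).$$
The law for $U=1$ is invariant under $\operatorname{Ad}\gamma$ for constant $\gamma$. Therefore the middle factor preserves the total weight.

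Put $d_p=kB(f_{p,r})-kB(f_{p,r-1})$. The factor $e^{\mathrm iS_{ab}}$ contributes $\prod_p(\gamma_{p+1}\gamma_p^{-1})^{d_p}$. For $0<p<n$, the total exponent of $\gamma_p$ is
$$d_{p-1}-d_p+\sum_{p_i'=p}\beta_i'-\sum_{p_i=p}\beta_i,$$
and this vanishes by (5.2). The integral over $\gamma_n$ imposes $d_{n-1}=0$. Since the total weight is preserved, this is equivalent to $d_0=0$.

Thus $\mu:=kB(f_{0,r})$ is independent of $r$, and it lies in $kP\cap\Lambda$. The field $B$ is determined by $\mu$ and the weights. It is bounded independently of $n$, so the cutoff $|B|\le n$ has no effect for large $n$.

Define $T_r\in\operatorname{End}V$ as follows. Its block from $V_{\boldsymbol\beta}$ to $V_{\boldsymbol\beta'}$ is the corresponding block of
$$\bigotimes_i\exp\big(\Delta t_{i,r}\,\bar B(\mathsf v_{p_i',r})\big)\cdot\mathbb E_{B,1}\exp\Big(\sum_iX_{i,r}\Big),$$
where $X_{i,r}$ acts on the $i$-th factor, and where
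$$kB(f_{p,r-1})=\mu+\sum_{p_i\le p}\beta_i,\qquad kB(f_{p,r})=\mu+\sum_{p_i'\le p}\beta_i' .$$
We have proved the exact formula
$$Z_n(\mathcal L)=\sum_{\mu\in kP\cap\Lambda}\delta\big(\tfrac\mu k\big)^{1-2g}\sum_{\beta\in\Lambda}\delta\big(\tfrac{\mu+\beta}k\big)\operatorname{Tr}_{V[\beta]}\big(\Pi\,T_{n-1}\cdots T_0\big).\tag{5.3}$$

### 5.3 Step 3: The Gaussian integral and the limit $n\to\infty$

Fix $\mu$. For $y$ such that the $x_i(y)$ are distinct, define operators $\omega_i$ and $E$ which act on each $V_{\boldsymbol\beta}$ as the scalars
$$\omega_i=\Big\langle\beta_i,\ \mu+\tfrac12\beta_i+\sum_{j:\,x_j<x_i}\beta_j\Big\rangle,\qquad E=\exp\Big(\frac{2\pi}{k\epsilon}\sum_ix_i\,\omega_i\Big).$$
Let $\mu_{\boldsymbol\beta}(x)=\mu+\sum_{x_i<x}\beta_i$. The jump of $|\mu_{\boldsymbol\beta}|^2$ at $x_i$ is $2\omega_i$. Hence
$$2\sum_ix_i\,\omega_i=\Big|\mu+\sum_i\beta_i\Big|^2-\int_0^1|\mu_{\boldsymbol\beta}(x)|^2dx.\tag{5.4}$$
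In particular, $E(y)$ extends continuously across the double points. Define
$$H(y)=\frac{2\pi\mathrm i}k\sum_i\dot t_i\,\omega_i+\frac{2\pi}k\sum_{x_i>x_j}(\dot u_i-\dot u_j)\;E^{-1}\Big(\Omega^+_{ij}+\frac{z_j}{z_i-z_j}\Omega_{ij}\Big)E .\tag{5.5}$$
The strands are disjoint, so $z_i\neq z_j$. Hence $H$ is bounded, and it is Lipschitz between consecutive double points. Let $\Psi$ be the solution of $\dot\Psi=H\Psi$ with $\Psi(0)=1$.

**Lemma 5.1.** $T_{n-1}\cdots T_0=\Psi(1)+O(1/n)$.

*Proof.* Fix a block of $T_r$, and with it the field $B$. Let $i\ne j$ and $p_i\ge p_j$. By (4.1), the positive modes contribute to the sum in Lemma 4.1 the tensor
$$\sum_{\mathsf e\in\mathcal E}\Theta_{\alpha(\mathsf e)}\Big(1_{\alpha(\mathsf e)>0}+\sum_{\ell=1}^nw^\ell\Big)\,\mathsf e\otimes\mathsf e^*,\tag{5.6}$$
where
$$w=\exp\Big(-2\pi\frac{p_i-p_j}{n\epsilon}-2\pi\mathrm i(t_i-t_j)\Big),\qquad\Theta_\alpha=\exp\Big(-\frac{2\pi}{n\epsilon}\sum_{p_j\le p<p_i}\langle\alpha,\bar B(\mathsf h_{p,r})\rangle\Big).$$
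The negative modes contribute only if $p_i=p_j$, and then they give a sum of the same kind.

We have $|w|\le1$ and $w=z_j/z_i+O(1/n)$, so $w$ stays away from $1$. Also $\Theta_\alpha=O(1)$. Therefore (5.6) is $O(1)$. By Lemma 4.1, all covariances $\mathbb E[X_i\otimes X_j]$ are $O(1/n)$, and they vanish for $i=j$. Lemma 4.2 now gives
$$\mathbb E_{B,1}\exp\Big(\sum_iX_i\Big)=1+\sum_{i<j}\mathbb E[X_i\otimes X_j]+O(n^{-2}).\tag{5.7}$$
In particular $T_r=1+O(1/n)$ for every $r$.

Call $r$ *exceptional* if $|x_i-x_j|\le C/n$ at $y=r/n$ for some $i\ne j$, where $C$ is a large constant. By transversality, there are only $O(1)$ exceptional rows. In any other row the lattice positions are distinct, and the order of the strands does not change during the step.

Let $r$ be non-exceptional. The first factor in the definition of $T_r$ is then
$$1+\frac{2\pi\mathrm i}{kn}\sum_i\dot t_i\,\omega_i+O(n^{-2}).$$
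Let $x_i>x_j$, and consider the term $\mathsf e\otimes\mathsf e^*$ of (5.6), with $\alpha=\alpha(\mathsf e)$. It maps $V_{\boldsymbol\beta}$ to $V_{\boldsymbol\beta'}$, where $\beta_i'=\beta_i+\alpha$ and $\beta_j'=\beta_j-\alpha$. Thus $\mu_{\boldsymbol\beta'}=\mu_{\boldsymbol\beta}-\alpha$ on $(x_j,x_i)$, and the two functions agree elsewhere. On all but $O(1)$ of the edges between the two strands, we have $k\bar B=\mu_{\boldsymbol\beta}-\alpha/2$. By (5.4),
$$\frac{E|_{V_{\boldsymbol\beta}}}{E|_{V_{\boldsymbol\beta'}}}=\exp\Big(-\frac{2\pi}{k\epsilon}\int_{x_j}^{x_i}\big\langle\alpha,\mu_{\boldsymbol\beta}-\tfrac\alpha2\big\rangle dx\Big)=\Theta_\alpha+O(1/n).\tag{5.8}$$
So the dependence of the propagator on $B$ is a conjugation by $E$, up to $O(1/n)$. Moreover,
$$\sum_{\ell=1}^nw^\ell=\frac{z_j}{z_i-z_j}+O\big(1/n+|w|^n\big),\qquad|w|^n=O\big(e^{-2\pi n|x_i-x_j|/\epsilon}\big).$$
Together with (5.7) this gives
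$$T_r=1+\tfrac1nH(r/n)+O\Big(n^{-2}+n^{-1}\sum_{i\ne j}e^{-2\pi n|x_i-x_j|(r/n)/\epsilon}\Big).$$
By transversality again, the exponentials have sum $O(1)$ over all $r$.

The exact transport over $[r/n,(r+1)/n]$ is $1+O(1/n)$ in every row. It is $1+\frac1nH(r/n)+O(n^{-2})$ in the non-exceptional rows. So the differences between $T_r$ and the exact transports add up to $O(1/n)$. All factors have norm at most $1+O(1/n)$, and a telescoping sum finishes the proof. ∎

### 5.4 Step 4: Removing the conjugation

Put $\Phi(y)=E(y)\Psi(y)E(0)^{-1}$. Since $\Pi E(1)=E(0)\Pi$, we have
$$\operatorname{Tr}_{V[\beta]}\big(\Pi\Psi(1)\big)=\operatorname{Tr}_{V[\beta]}\big(\Pi\Phi(1)\big).$$
The term $\dot EE^{-1}=\frac{2\pi}{k\epsilon}\sum_i\dot x_i\omega_i$ and the first term of (5.5) add up to $\frac1k\sum_i\omega_i\dot z_i/z_i$. Hence $\dot\Phi=\frac1k\sum_i(\dot z_i/z_i)H_i\Phi$, where
$$H_i=\omega_i+\sum_{x_j<x_i}\Big(\Omega^+_{ij}+\frac{z_j}{z_i-z_j}\Omega_{ij}\Big)-\sum_{x_j>x_i}\Big(\Omega^+_{ji}+\frac{z_i}{z_j-z_i}\Omega_{ij}\Big).$$
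Now use $\langle\beta_i,\beta_j\rangle=\Omega^0_{ij}=\Omega_{ij}-\Omega^+_{ij}-\Omega^-_{ij}$ and $\Omega^+_{ji}=\Omega^-_{ij}$. The order of the strands drops out:
$$H_i=\big\langle\beta_i,\mu+\tfrac12\beta_i\big\rangle+\sum_{j\ne i}\Big(\frac{z_i}{z_i-z_j}\Omega_{ij}-\Omega^-_{ij}\Big).\tag{5.9}$$
This is the trigonometric KZ equation.

### 5.5 Step 5: Performing the sum over $\beta$

Put $\lambda=\mu-\rho\in\Lambda_+^k$. Let $\mathsf M_\eta$ denote the Verma module of highest weight $\eta$, and let $\mathsf M^\vee_\lambda\supset V_\lambda$ be the dual Verma module. We treat $\mathsf M_\lambda^\vee$ as a factor with index $0$, placed at $z_0=0$. Let $C_i$ be the Casimir eigenvalue of $V_i$. On $\mathsf M^\vee_\lambda\otimes V$ consider the equation
$$\dot\Xi=\frac1k\Big(\sum_{0\le i<j\le m}\frac{\dot z_i-\dot z_j}{z_i-z_j}\,\Omega_{ij}+\sum_{i=1}^m\frac{C_i}2\,\frac{\dot z_i}{z_i}\Big)\Xi,\qquad\Xi(0)=1.\tag{5.10}$$
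Its coefficients commute with $\mathfrak g$ and preserve the finite-dimensional weight spaces. So $\mathcal X=\Pi\,\Xi(1)$ is a $\mathfrak g$-endomorphism. For a module $Y$ in category $\mathcal O$, let $\operatorname{tr}(Y)$ be the trace of $\mathcal X$ on $\operatorname{Hom}_{\mathfrak g}(Y,\mathsf M_\lambda^\vee\otimes V)$.

**Lemma 5.2.** $\operatorname{tr}(\mathsf M_{\lambda+\beta})=\operatorname{Tr}_{V[\beta]}(\Pi\Phi(1))$.

*Proof.* Let $\mathrm{pr}:\mathsf M_\lambda^\vee\otimes V\to V$ take the component along the highest weight vector of $\mathsf M_\lambda^\vee$. The module $\mathsf M^\vee_\lambda$ is coinduced from the lower Borel subalgebra, and $\mathsf M_{\lambda+\beta}$ is free of rank one over $U(\mathfrak n_-)$. By Frobenius reciprocity, $\mathrm{pr}$ maps the singular vectors of weight $\lambda+\beta$ isomorphically onto $V[\beta]$.

Let $v$ be a singular vector and $\alpha>0$. Then $\mathrm{pr}\circ\mathsf e_{-\alpha}^{(0)}=0$ and $\mathsf e_\alpha^{(0)}v=-\sum_{j\ge1}\mathsf e^{(j)}_\alpha v$. Therefore
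$$\mathrm{pr}\,\Omega_{0i}v=\Big(\langle\beta_i,\lambda\rangle-\sum_{j\ge1,\,j\ne i}\Omega^-_{ij}-\sum_{\alpha>0}\mathsf e^{(i)}_{-\alpha}\mathsf e^{(i)}_\alpha\Big)\mathrm{pr}\,v .$$
On $V_i[\beta_i]$ we have $2\sum_{\alpha>0}\mathsf e_{-\alpha}\mathsf e_\alpha=C_i-\langle\beta_i,\beta_i+2\rho\rangle$. Hence $\mathrm{pr}$ intertwines
$$\Omega_{0i}+\frac{C_i}2+\sum_{j\ge1,\,j\neq i}\frac{z_i}{z_i-z_j}\Omega_{ij}$$
with the operator $H_i$ of (5.9). The displayed operator is the coefficient of $\dot z_i/(kz_i)$ in (5.10). Finally, $\mathrm{pr}$ commutes with $\Pi$. ∎

The weight $\lambda$ is dominant and integral, so $\mathsf M_\lambda^\vee\otimes V$ is injective in category $\mathcal O$ [Hu, Sec. 3.8]. Hence $\operatorname{tr}$ is additive on exact sequences. By Weyl's character formula,
$$\operatorname{tr}(V_{\lambda'})=\sum_{w\in\mathcal W}\operatorname{sgn}(w)\operatorname{tr}\big(\mathsf M_{w(\lambda'+\rho)-\rho}\big)\qquad(\lambda'\in\Lambda_+).\tag{5.11}$$
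Every finite-dimensional submodule of $\mathsf M_\lambda^\vee$ lies in its socle $V_\lambda$. Applying this to the images of maps from $V_{\lambda'}\otimes V^*$, we get
$$\operatorname{Hom}_{\mathfrak g}(V_{\lambda'},\mathsf M^\vee_\lambda\otimes V)=\operatorname{Hom}_{\mathfrak g}(V_{\lambda'},V_\lambda\otimes V).$$
The function $\delta$ is $\mathcal W$-anti-invariant. Each weight $\mu+\beta$ either lies on a wall, where $\delta$ vanishes, or is uniquely of the form $w(\lambda'+\rho)$. So Lemma 5.2 and (5.11) give
$$\sum_\beta\delta\big(\tfrac{\mu+\beta}k\big)\operatorname{Tr}_{V[\beta]}(\Pi\Phi(1))=\sum_{\lambda'\in\Lambda_+}\delta\big(\tfrac{\lambda'+\rho}k\big)\operatorname{Tr}\big(\mathcal X\,\big|\operatorname{Hom}_{\mathfrak g}(V_{\lambda'},V_\lambda\otimes V)\big).\tag{5.12}$$
The sum on the right runs over all dominant weights, not only over $\Lambda^k_+$. This is the form in which (B3) applies.

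### 5.6 Step 6: Comparison with the Reshetikhin-Turaev invariant

The first sum in (5.10) is the KZ connection along the braid $(z_0,z_1,\dots,z_m)$. The closure of this braid is $O\cup\mathcal L$.

The second sum is a scalar. Consider a component of $\mathcal L$ with Casimir eigenvalue $C$ which winds $\nu$ times around $z=0$. It contributes the factor $e^{\pi\mathrm iC\nu/k}$. This is the effect of $\nu$ positive twists, and it changes the blackboard framing into the radial framing $\partial_x$.

By (B3), the right side of (5.12) therefore equals $S_{00}\,J(O_\lambda\cup\mathcal L)$. We combine this with (5.1), (5.3), Lemma 5.1 and Step 4. All sums are finite, with ranges independent of $n$. We obtain
$$\mathrm{WLO}_n(L)=\sum_{\lambda_0,\dots,\lambda_N\in\Lambda_+^k}S_{0\lambda_0}^{1-2g}\Big(\prod_{a\ge1}S_{0\lambda_a}\Big)S_{00}\,J(O_{\lambda_0}\cup\mathcal L)+O(1/n).$$
By (B1), the sum is $\zeta^{s(K)}RT(M,L)$. This proves Theorem 3.1. ∎

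## 6 The contribution of a double point

Theorem 3.1 identifies the whole integral. We now show that a single double point produces the 6j-symbols as $\epsilon\to0$, when $B$ stays inside the alcove. This is the analogue, in our model, of the "2-cluster" of [Ha2, Sec. 6].

Consider two strands with constant $t_1,t_2$, where $0<|t_1-t_2|<1$. Suppose that $x_2-x_1$ decreases from a positive to a negative value. By the proof of Lemma 5.1, the lattice transport converges to that of (5.5). That equation makes sense for all real $k>0$. We assume
$$\mu+\beta_1,\ \ \mu+\beta_2,\ \ \mu+\beta_1+\beta_2\in kP\quad\text{for all weights }\beta_i\text{ of }V_i.\tag{6.1}$$
Apply (5.11) with the identity in place of $\mathcal X$. By (6.1), only $w=1$ contributes. So each $v_1\in V_1[\beta_1]$ is the leading coefficient of a unique intertwiner $F_{v_1}:V_{\lambda+\beta_1}\to V_\lambda\otimes V_1$.

The same holds for $V_2$, with $\lambda+\beta_1$ in place of $\lambda$, and for the opposite order. This gives two identifications
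$$v_1\otimes v_2\mapsto(F_{v_1}\otimes1)F_{v_2},\qquad v_1\otimes v_2\mapsto(F_{v_2}\otimes1)F_{v_1}$$
of $V_1\otimes V_2$ with spaces of intertwiners. For irrational $k$, let $\mathcal R$ be the matrix, in these identifications, of the braiding of $V_1$ and $V_2$ in Drinfeld's category, or of its inverse, according to the sign of the crossing. By (B4), its entries are quantum 6j-symbols.

**Proposition 6.1.** Under (6.1), the transport through the double point converges, as $\epsilon\to0$, to an operator $R$ that is continuous in $k$. For irrational $k$,
$$R=\Theta_-\,\mathcal R\,\Theta_+^{-1},\qquad\Theta_\pm=\exp\Big(\frac{2\pi\mathrm i}k(t_1\omega_1+t_2\omega_2)\Big),$$
where the $\omega_i$ are taken for the order of the strands before ($+$) or after ($-$) the crossing.

*Proof.* In the variable $s=(x_2-x_1)/\epsilon$, the equation $\dot\Psi=H\Psi$ does not involve $\epsilon$. By (5.8), conjugation by $E$ multiplies a term of root $\alpha$ by $e^{-2\pi|s|\langle\alpha,b\rangle}$. Here $b$ is the midpoint of two points of $P$, so $b\in P$.

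The terms of $\Omega^+$ have $\langle\alpha,b\rangle>0$. The other terms have $\langle\alpha,b\rangle>-1$ and carry an extra factor $O(e^{-2\pi|s|})$. So the coefficients decay exponentially in $|s|$, locally uniformly in $k$. Every solution therefore has limits at $s=\pm\infty$. The map $R:\Psi(+\infty)\mapsto\Psi(-\infty)$ is the limit of the transport, and it is continuous in $k$.

Let $k$ be irrational. Put $\mu'=\mu+\beta_1$ and $\mu''=\mu'+\beta_2$, and set
$$a_1=\frac{|\mu'|^2-|\mu|^2}{2k},\qquad a_2=\frac{|\mu''|^2-|\mu'|^2}{2k}.$$
For $|z_1|<|z_2|$, the equation (5.10) has the standard solution
$$\Xi=z_1^{a_1}z_2^{a_2}\sum_{r\ge0}(z_1/z_2)^r\,\Xi_r,\qquad\Xi_0=(F_{v_1}\otimes1)F_{v_2},$$
with $z^a=e^{2\pi au}$. Its leading coefficient $\mathrm{pr}\,\Xi_0$ is $v_1\otimes v_2$ plus terms whose first factor has strictly lower weight.

Consider the component of $\Psi=E^{-1}\mathrm{pr}\,\Xi$ with first weight $\tilde\beta_1$, and put $\tilde\mu=\mu+\tilde\beta_1$. It is a series in $e^{-2\pi s}$ with exponents
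$$r+\frac{|\mu'|^2-|\tilde\mu|^2}{2k},\qquad r\ge0 .$$
We know that it has a limit as $s\to+\infty$. So the limit is the term with exponent zero. Since $k$ is irrational, this requires $r=0$ and $|\tilde\mu|=|\mu'|$. A dominant weight strictly below $\mu'$ has strictly smaller norm, so only $\tilde\mu=\mu'$ contributes. Hence $\Psi(+\infty)=\Theta_+(v_1\otimes v_2)$.

The same argument applies at $s=-\infty$. By the definition of Drinfeld's associator and braiding, $\mathcal R$ is the transition matrix between the two families of standard solutions. ∎

The phases $\Theta_\pm$ are of the same form as the gleam factors in $|L|$.

## 7 Discussion & Outlook

Theorem 3.1 gives a non-perturbative realization of the gauge-fixed Chern-Simons path integral on every closed oriented 3-manifold. Neither the limit nor its existence depends on $\epsilon$. So $\lim_{\epsilon\to0}\lim_{n\to\infty}$ can serve as a definition of the untilted torus gauge integral.

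The theorem also applies to $BF_3$-theory with positive cosmological constant, viewed as in [Ha2, Sec. 7] as Chern-Simons theory at levels $(k,-k)$. The total mass of $\mathfrak m_n\otimes\overline{\mathfrak m}_n$ converges to $|RT(M)|^2$, which is the Turaev-Viro invariant [Tu]. Here the framing anomaly cancels.

Three things are not shown.

- We make no claim about double points in the original discretization of [Ha2]. Ours uses a complex gauge and a complex integration cycle.
- The passage from the unfixed path integral to the gauge-fixed one in Sec. 2 is heuristic, as it is in [BT, Ha2].
- For general links in $\Sigma\times S^1$ with $g>0$ we need gluing fields. It would be interesting to find a corrected formula that keeps the product fibration, cf. Remark 3.3.

## Appendix A: Lie theoretic notation

- $T\subset G$ is a maximal torus with Lie algebra $\mathfrak t\subset\mathfrak g$, and $\mathcal W$ is the Weyl group. $G_{\mathbb C}$ is the complexification of $G$.
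- $\langle\cdot,\cdot\rangle$ is the invariant scalar product on $\mathfrak g$ for which short coroots have square length $2$. We use it to identify $\mathfrak t$ with $\mathfrak t^*$. The form $(\cdot,\cdot)$ is the complex bilinear extension of $-4\pi^2\langle\cdot,\cdot\rangle$.
- $\Gamma=\ker(\exp|_{\mathfrak t})$ is the coroot lattice, $\Lambda$ the weight lattice, and $\Lambda_+$ the set of dominant weights. For $U=\exp b\in T$ and $\beta\in\Lambda$ we write $U^\beta=e^{2\pi\mathrm i\langle\beta,b\rangle}$.
- $\rho$ is half the sum of the positive roots, and $c_{\mathfrak g}$ is the dual Coxeter number.
- $V_\lambda$ is the irreducible representation of highest weight $\lambda$, and $V[\beta]$ denotes a weight space.
- $P=\{b\in\mathfrak t:0<\langle\alpha,b\rangle<1\text{ for all }\alpha>0\}$, and $\Lambda^k_+=\{\lambda\in\Lambda:\lambda+\rho\in kP\}$.
- $\delta(b)=|\Lambda/k\Gamma|^{-1/2}\prod_{\alpha>0}2\sin\pi\langle\alpha,b\rangle$. Up to the constant, this is the square root of $\det(1-e^{\operatorname{ad}b})$ on $\mathfrak t^\perp$. We put $S_{0\lambda}=\delta((\lambda+\rho)/k)$.
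- $\mathcal E$ is a basis of $\mathfrak g_{\mathbb C}$. It consists of root vectors $\mathsf e_\alpha$ with $(\mathsf e_\alpha,\mathsf e_{-\alpha})=1$, and of a $(\cdot,\cdot)$-orthonormal basis of $\mathfrak t_{\mathbb C}$. For $\mathsf e\in\mathcal E$, its weight is $\alpha(\mathsf e)$, and $\mathsf e^*\in\mathcal E$ is the dual basis vector.
- $\Omega=\sum_{\mathsf e\in\mathcal E}\mathsf e\otimes\mathsf e^*=\Omega^0+\Omega^++\Omega^-$, where $\Omega^\pm=\sum_{\alpha>0}\mathsf e_{\pm\alpha}\otimes\mathsf e_{\mp\alpha}$. Subscripts $ij$ indicate the tensor factors acted on. The Casimir eigenvalue of $V_\lambda$ is $\langle\lambda,\lambda+2\rho\rangle$.

## Appendix B: The Reshetikhin-Turaev invariant

Let $J$ be the quantum group invariant of colored framed links in $S^3$, with $J(\emptyset)=1$. The parameter is fixed so that a positive twist on $V_\lambda$ acts by $e^{\pi\mathrm i\langle\lambda,\lambda+2\rho\rangle/k}$. The zero-framed unknot then has the value $S_{0\lambda}/S_{00}$. For colors in $\Lambda^k_+$, $J$ is the link invariant of the modular category at level $k-c_{\mathfrak g}$ [BK, Sec. 3.3]. We normalize $RT$ by $RT(S^2\times S^1)=1$, so that $RT(S^3)=S_{00}$.

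**(B1) The surgery formula** [RT; Tu, Chaps. II and IV; BK, Chap. 4]. In the setting of Sec. 2.1, color $O$ by $\lambda_0$ and $K_a$ by $\lambda_a$. Then
$$RT(M,L)=\zeta^{-s(K)}\sum_{\lambda_0,\dots,\lambda_N\in\Lambda^k_+}S_{0\lambda_0}^{1-2g}\Big(\prod_{a\ge1}S_{0\lambda_a}\Big)S_{00}\,J(O\cup K\cup L).$$
For $g=0$ this is the definition of $RT$. Each handle of $\Sigma$ adds two zero-framed surgery curves that form Borromean rings with $O$. They do not change the signature, and the sum over their colors gives the factor $S_{0\lambda_0}^{-2}$.

**(B2) The shadow formula** [Tu, Chap. X], cf. [Ha4, Appendix C]. For links in $\Sigma\times S^1$, $RT(\Sigma\times S^1,L)$ equals the shadow invariant $|L|$ up to a non-zero factor independent of $L$. Here $|L|$ is taken with our orientation of $\Sigma\times S^1$.

**(B3) The Drinfeld-Kohno theorem** [Dr; Ka, Chap. XIX]. Let $(z_0,\dots,z_m)$ be a braid colored by finite-dimensional irreducible modules $V_0,\dots,V_m$, with a well-defined colored closure. Let $\mathcal X_0$ be the transport of $d\Xi=\frac1k\sum_{i<j}\Omega_{ij}\,d\log(z_i-z_j)\,\Xi$, followed by the permutation of the factors. Then the closure, with the blackboard framing, has invariant
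$$J=\sum_{\lambda'\in\Lambda_+}\frac{\delta((\lambda'+\rho)/k)}{\delta(\rho/k)}\operatorname{Tr}\big(\mathcal X_0\,\big|\operatorname{Hom}_{\mathfrak g}(V_{\lambda'},V_0\otimes\dots\otimes V_m)\big).$$
Drinfeld's equivalence of braided categories gives this as an identity of power series in $1/k$. The quotients of $\delta$'s are quantum dimensions, and both sides are entire functions of $1/k$. So the identity holds for all $k\ne0$.

**(B4) The Kazhdan-Lusztig equivalence** [KL; BK, Sec. 1.4]. For irrational $k$, Drinfeld's category of finite-dimensional $\mathfrak g$-modules is equivalent, as a braided tensor category, to the category of finite-dimensional modules over the corresponding quantum group. This is used only to interpret $\mathcal R$ in Sec. 6.
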